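# Ricci-flat calibrations and the topological hypothesis in Goto's moduli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto constructed a smooth moduli space of closed forms in a GL(V)-orbit when the orbit is metrical, elliptic and topological. We prove that, for forms parallel with respect to a Ricci-flat metric, the topological hypothesis is unnecessary and either of the other two suffices. In the elliptic case all nearby closed forms in the orbit are again of this kind. For general closed forms the topological hypothesis cannot be removed: every real algebraic singularity occurs for some metrical orbit that is elliptic in all degrees.

## §0. Introduction

Calabi–Yau, hyperKähler, $G_2$ and Spin(7) structures can all be described by closed forms of a fixed algebraic type. Goto [9] used this description to treat their deformations together. His main results (Theorems 1-8 and 1-9 there) say that if an orbit $\mathcal O$ of tuples of forms is metrical, elliptic and topological, then the moduli space $\mathfrak M_{\mathcal O}(X)$ is a smooth manifold and the period map $P$ is locally injective.

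The first two hypotheses are linear algebra. The third is a global condition resembling the $\partial\bar\partial$-lemma, which [9] verifies separately for each of the four geometries. We ask whether it is needed.

Let $\mathfrak R_{\mathcal O}(X)\subset\mathfrak M_{\mathcal O}(X)$ consist of the structures that are parallel for some Ricci-flat metric. For the four geometries this is the whole moduli space. The following results are stated in full in §1.

**Theorem 1-3.** *If $\mathcal O$ is metrical or elliptic in degree one, then $\mathfrak R_{\mathcal O}(X)$ is a smooth manifold on which $P$ is an immersion. It is closed and Hausdorff in the first case, and open in the second.*

**Theorem 1-5.** *Up to a smooth factor, every real algebraic set is an open subset of $\mathfrak M_{\mathcal O}(X)$ for some metrical elliptic orbit. The local Torelli theorem also fails for metrical elliptic orbits.*

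Thus Goto's theorem without its topological hypothesis holds on every component containing a Ricci-flat structure, and is false in general.

The closest earlier results are those of Wang [17], Nordström [11] and Ammann–Kröncke–Weiss–Witt [1]. In particular, [1] shows that metrics with a parallel spinor on the universal cover have a smooth premoduli space. We follow their reduction to irreducible factors, and the metrical case of Theorem 1-3 is close to their theorem. In the elliptic case, however, closed forms in $\mathcal O$ need not determine a metric, nor be parallel when they do. The main point is to show that they still have no deformations beyond the Ricci-flat ones. Papayanov's proof [13] of unobstructedness retains the cohomological hypothesis.

Our tool is a comparison between the Laplace eigenspaces and the symbol complex. Related identities and Hodge decompositions appear in [4], [6], [12], [15] and [18]. Theorem 1-5 is a "Murphy's law" in the spirit of Vakil [16].

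Section 1 gives the definitions and statements. Section 2 contains the Hodge theory, Section 3 the construction of the moduli space, and Section 4 the singular examples.

## §1. Ricci-flat calibrations and their moduli

Let $V$ be a real vector space of dimension $n$. Fix $\Phi_V\in\bigoplus_i\Lambda^{p_i}V^*$, with GL(V)-orbit $\mathcal O$, isotropy group $H$ and isotropy algebra $\mathfrak h$. Vector-valued forms act on forms by $(\alpha\otimes v)\cdot\phi=\alpha\wedge i_v\phi$. Put
$$E^k(V)=(\Lambda^kV^*\otimes V)\cdot\Phi_V .$$

**Definition 1-1.** The orbit is *metrical* if $H$ preserves an inner product, which we then fix. It is *elliptic in degree $k$* if
$$E^{k-1}(V)\xrightarrow{u\wedge}E^k(V)\xrightarrow{u\wedge}E^{k+1}(V)$$
is exact for every nonzero $u\in V^*$.

Let $X$ be a compact connected $n$-manifold. A *section of $\mathcal O$* is a smooth tuple of forms on $X$ that lies pointwise in the orbit. The space $\mathfrak M_{\mathcal O}(X)$ is the quotient by $\mathrm{Diff}_0(X)$ of the space of closed sections, with the $C^\infty$ topology. The period map $P$ records the de Rham classes.

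A closed section $\Phi$ defines bundles $E^k$ and a subcomplex $\#_\Phi=(\Gamma(E^k),d_k)$ of a sum of de Rham complexes [9, Theorem 1-3]. There are therefore maps
$$p^k:H^k(\#_\Phi)\to\bigoplus_iH^{p_i+k-1}(X,\mathbb R).$$
The orbit is *topological* if $p^1$ and $p^2$ are injective for all $X$ and $\Phi$.

**Definition 1-2.** A section $\Phi$ is a *Ricci-flat calibration* if it is parallel for some Ricci-flat metric $g$. The classes of such sections form $\mathfrak R_{\mathcal O}(X)$. We write $\mathbb H(E^k)$ for the space of sections of $E^k$ that are $g$-harmonic forms.

If $\mathcal O$ is metrical, a section $\Phi$ determines a metric $g_\Phi$. When $\Phi$ is $g$-parallel, $g_\Phi$ has the same Levi-Civita connection as $g$, and so the same Ricci tensor. In this case we always take $g=g_\Phi$.

**Theorem 1-3.** *Suppose that $\mathcal O$ is metrical or elliptic in degree one. Then $\mathfrak R_{\mathcal O}(X)$ is a smooth, possibly non-Hausdorff, manifold. A ball in $\mathbb H(E^1)$ is a chart at $[\Phi]$, and $P$ is an immersion on $\mathfrak R_{\mathcal O}(X)$. Moreover:*

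*(a) If $\mathcal O$ is elliptic in degree one, then $\mathfrak R_{\mathcal O}(X)$ is open in $\mathfrak M_{\mathcal O}(X)$. Every Ricci-flat calibration is unobstructed: each closed section of $E^1$ is tangent to a curve of closed sections of $\mathcal O$.*

*(b) If $\mathcal O$ is metrical, then $\mathfrak R_{\mathcal O}(X)$ is closed and Hausdorff, and its quotient by $\mathrm{Diff}(X)$ is an orbifold.*

**Theorem 1-4.** *An orbit is elliptic in degree $k$ if and only if $p^k$ is injective for every Ricci-flat calibration on every compact manifold. In that case $H^k(\#_\Phi)\cong\mathbb H(E^k)$ for every such $\Phi$.*

**Theorem 1-5.** *(a) Let $Y$ be a real affine algebraic set. There are an orbit $\mathcal O$, elliptic in all degrees and with trivial isotropy group, and a compact nilmanifold $X$, such that an open subset of $\mathfrak M_{\mathcal O}(X)$ is homeomorphic to $Y\times\mathbb R^d$ for some $d$.*

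*(b) There are an orbit with the same two properties and a compact $8$-manifold for which $P$ is not locally injective.*

## §2. Hodge theory of parallel subcomplexes

### §2-0. Results used

Let $(X,g)$ be compact and Ricci-flat. For $\tau\in V^*\otimes\mathfrak{so}(V)$ put $\delta\tau(x,y)=\tau_xy-\tau_yx$. The map $\delta$ is an isomorphism onto $\Lambda^2V^*\otimes V$.

**(A)** (Cheeger–Gromoll, de Rham, Berger; see [2].) There is a finite normal Riemannian cover
$$X'=T\times Y_1\times\dots\times Y_r$$
with $T$ a flat torus and each $Y_i$ compact and simply connected. The holonomy group $G_i$ of $Y_i$ is $SO(m)$ with $m\ge4$, $SU(m)$ with $m\ge3$, $Sp(m)$, $G_2$ or Spin(7). Each acts transitively on the unit sphere. We write $TX'=V_0\oplus V_1\oplus\dots\oplus V_r$.

**(B)** (Chern [5]; see [11, §2].) The Lichnerowicz Laplacian $\Delta$ commutes with parallel maps between tensor bundles. On forms it is the Hodge Laplacian.

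**(C)** (See [3].) If $G_i\neq SO(m)$, let $\Theta_i$ be the standard tuple: $(\Omega,\omega)$, $(\omega_I,\omega_J,\omega_K)$, $(\phi,*\phi)$ or the Cayley form. Its isotropy group is $G_i$. An element $S\in\Lambda^2V_i^*\otimes V_i$ satisfies $S\cdot\Theta_i=0$ exactly when $S\in\delta(V_i^*\otimes\mathfrak g_i)$. Thus closed sections of its orbit are torsion-free $G_i$-structures, and their metrics are Ricci-flat.

**(D)** (Goto [9, §2 and §§4–7].) These four orbits are elliptic. For each small harmonic section $h$ of $\mathfrak g_i^\perp\subset\operatorname{End}TY_i$ there is a smooth section $a(h)=h+O(|h|^2)$ of $\mathfrak g_i^\perp$, depending smoothly on $h$, such that
$$d\big((\exp a)^*\Theta_i\big)=0,\qquad (a-h)\cdot\Theta_i\in\operatorname{im}d_1^*. \tag{2-0-1}$$

### §2-1. Eigenspaces

Let $G=\prod G_i$, $\Lambda=\Lambda V^*\otimes\mathbb C$ and $\mathcal A=\operatorname{End}_G\Lambda$. In this section a *module* is a finite-dimensional Hilbert space with a unital $*$-representation of $\mathcal A$ and an operator $d$. Submodules and homomorphisms must respect $\mathcal A$, $d$ and $d^*$. Taking orthogonal complements shows that modules are completely reducible.

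By (B), the $\lambda$-eigenspace $\Omega_\lambda$ of $\Delta$ on complex forms on $X'$ is a module. For $u\in V^*$, let $\Lambda_u$ be the module $\Lambda$ with $d=\sqrt{-1}\,u\wedge$.

**Proposition 2-1-1.** *$\Omega_\lambda$ embeds in a finite direct sum of modules $\Lambda_u$ with $|u|^2=\lambda$.*

For a torus this is Fourier analysis. The statement passes to products, since there the eigenspaces are sums of tensor products and $d=d\otimes1+(-1)^{\deg}\otimes d$. It holds for $\lambda=0$ because $\Lambda$ is a faithful representation of the semisimple algebra $\mathcal A$.

After rescaling, it remains to treat $\Omega_1$ on one factor $Y_i$. We do this in the rest of §2-1 and in §§2-2 and 2-3, with a fixed unit covector $u$.

An *expression of order $j$* is a linear combination of words in $\mathcal A,d,d^*$, each containing exactly $j$ letters from $\{d,d^*\}$. On both $\Omega_1$ and $\Lambda_u$ we have $dd^*+d^*d=1$, so there elements of $\mathcal A$ can also be treated as expressions of order two.

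**Lemma 2-1-2.** *An expression of order one or two that vanishes on $\Lambda_u$ vanishes as an operator on $Y_i$.*

*Proof.* Its action on $\Lambda_u$ is its symbol at $u$. By transitivity on the sphere, the whole symbol vanishes. An expression of order one is a parallel map composed with $\nabla$, so this settles that case.

In order two the operator is $\sum c^{jk}\nabla^2_{jk}$ with $c$ parallel and skew in $j,k$. It is therefore a bundle endomorphism $c(R)$, linear and $G$-equivariant in the curvature $R$. It commutes with $\Delta$. The first-order part of the commutator is $-2\sum_j(\nabla_jc(R))\nabla_j$, so $c(R)$ is parallel.

Hence $c(R_x)$ is $G$-invariant and equals $c(\bar R)$, where $\bar R$ is the average of $R_x$ over $G$. The tensor $\bar R$ is a $G$-invariant curvature tensor with values in $\mathfrak g$, so it is the curvature of a Riemannian symmetric space. That space is Ricci-flat and therefore flat. Thus $\bar R=0$. ∎

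### §2-2. The classical groups

**The group $SO(m)$.** Here $\mathcal A$ is generated by the degree projections and $*$. The module $\Omega_1$ is generated by its coclosed $p$-forms, $0\le p\le m-1$. Let $\alpha\ne0$ be one of them.

If $2p+1\ne m$, then $\alpha,d\alpha,*\alpha,*d\alpha$ are orthogonal and span a module whose structure constants depend only on $p$ and $m$. A nonzero element of $\Lambda^p(u^\perp)$ generates the same module in $\Lambda_u$.

If $2p+1=m$, the square of $*d$ on coclosed $p$-forms is a fixed sign. We take $\alpha$ to be an eigenvector and use the basis $\alpha,d\alpha$. Both eigenvalues occur in $\Lambda_u$, where $*d$ is a multiple of the star operator of $u^\perp$.

**The groups $Sp(m)$ and $SU(m)$.** We first use only the subalgebra $\mathcal A'=\operatorname{End}_{G'}\Lambda$, where $G'=Sp(m)$ or $U(m)$ respectively. Write $V^*=W^{\oplus m}$ with $W=\mathbb H$ or $\mathbb C$ and with $u$ in the first summand. Then $\Lambda=S^{\otimes m}$, where $S=\Lambda W\otimes\mathbb C$.

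By skew Howe duality [10], $\mathcal A'$ is generated by the identity and a diagonally acting Lie algebra $\mathfrak l$, which is $\mathfrak{sp}_4(\mathbb C)$ or $\mathfrak{gl}_2(\mathbb C)$ respectively. The highest weights of $\mathfrak l$ in $S^{\otimes m}$ are exactly the integer pairs
$$(a,b),\qquad m\ge a\ge b\ge0. \tag{2-2-1}$$

Let $Q$ be the span of $d,d^*$ and their conjugates by $I,J,K$, respectively by $I$. On $\Lambda_u$ these operators are the exterior and interior multiplications by $W$. They satisfy Clifford relations and generate $\operatorname{End}S$ on the first factor, and $[\mathfrak l,Q]\subset Q$. By Lemma 2-1-2 the same relations hold on $\Omega_1$.

Consequently $\Omega_1=S\otimes N$. For $x\in\mathfrak l$ the operator $x-x|_S\otimes1$ commutes with $Q$, and these operators define a $*$-representation of $\mathfrak l$ on $N$. If $(a,b)$ is a highest weight of $N$, then $(a,b)$ and $(a+1,b+1)$ are highest weights of $\Omega_1$. Both satisfy (2-2-1), because $\Omega_1$ is a representation of $\mathcal A'$. Hence $(a,b)$ occurs in $S^{\otimes(m-1)}$. Since $\Lambda_u=S\otimes S^{\otimes(m-1)}$, this proves the proposition for $\mathcal A'$ and finishes the case of $Sp(m)$.

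For $SU(m)$, we have shown that $\Omega_1$ is a sum of $\mathcal A'$-modules $M(p,q)$ with $p+q\le m-1$. Each is generated by a primitive $(p,q)$-form killed by $\partial^*$ and $\bar\partial^*$. The only additional coincidences among the $SU(m)$-representations in $\Lambda$ are given by isometries
$$\star:\Lambda^{p,0}\to\Lambda^{0,m-p},$$
obtained by contraction with $\bar\Omega$. Extended by zero, $\star$ and its adjoint generate $\mathcal A$ over $\mathcal A'$.

Comparing symbols on $\Lambda^{p,0}$ shows that $\star\partial$ and $\star\partial^*$ are nonzero universal multiples of $\bar\partial^*\star$ and $\bar\partial\star$ respectively. So if $\alpha$ generates $M(p,0)$, then $\alpha'=\star\partial\alpha$ generates $M(0,m-1-p)$, and $\star\alpha$ is a universal multiple of $\bar\partial\alpha'$. This correspondence of generators is bijective.

The part of $M(p,q)$ of type $(*,0)$ is zero unless $q=0$, when it is spanned by $\alpha$ and $\partial\alpha$. The same holds for type $(0,*)$ with the roles reversed. Thus $\Omega_1$ is a sum of $\mathcal A$-modules of three forms:

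- $M(p,q)$ with $p,q\ge1$;
- $M(p,0)\oplus M(0,m-1-p)$ with $1\le p\le m-2$;
- $M(0,0)\oplus M(0,m-1)\oplus M(m-1,0)$.

Their structure constants are universal, and the same construction produces each of them inside $\Lambda_u$.

### §2-3. The exceptional groups

We name representations by their dimensions. The following tables list the irreducible constituents of $\Lambda$, ordered from left to right, and their decompositions into *types* under the stabilizer $G_u$.

| Spin(7) | 1 | 7 | 8 | 21 | 27 | 48 | 35 |
|---|---|---|---|---|---|---|---|
| $G_u=G_2$ | 1 | 7 | 1+7 | 7+14 | 27 | 7+14+27 | 1+7+27 |

| $G_2$ | 1 | 7 | 14 | 27 |
|---|---|---|---|---|
| $G_u=SU(3)$ | 1 | $1+3+\bar3$ | $3+\bar3+8$ | $1+3+\bar3+6+\bar6+8$ |

Choose a copy in $\Lambda$ of each constituent $\sigma$, with orthogonal projection $e_\sigma\in\mathcal A$. A *step* $\sigma\to\tau$ is an expression $e_\tau xe_\sigma$ of order one, and a *path* is a product of consecutive steps. Every expression $e_\tau we_\sigma$ is a combination of paths, where $e_\sigma$ counts as the empty path. On $\Lambda_u$, paths act as $G_u$-maps.

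**Lemma 2-3-1.** *Suppose that $\sigma<\tau$ and $\sigma'\le\tau$. Every path $\sigma\to\tau\to\sigma'$ is a combination of paths $\sigma\to\tau'\to\sigma'$ with $\tau'<\tau$, together with $e_\sigma$ if $\sigma=\sigma'$. The same identity holds on $\Lambda_u$ and on $\Omega_1$.*

*Proof.* By Lemma 2-1-2 it is enough to work on $\Lambda_u$.

*Spin(7).* Steps change the parity of the degree, so they join $\{8,48\}$ to the other constituents. The following nonzero steps exist, as do their adjoints.

- There are nonzero steps $1\to8$, $8\to7$, $8\to21$ and $48\to27$. Indeed $\Lambda^1\wedge\Lambda^p=\Lambda^{p+1}$, and $8$ has no type in common with $27$.
- There is a nonzero step $7\to48$, because no nonzero real element of $\Lambda^3_8$ is divisible by a one-form.
- There is a step $21\to48$ that is nonzero on type $14$, because $u\wedge$ is injective on $\Lambda^2(u^\perp)$.

In the lemma, $\sigma$ and $\sigma'$ have the same parity and both are smaller than $\tau$. In particular neither is $35$. If $\sigma=\sigma'$, the steps listed show that $\operatorname{End}_{G_u}\sigma$ is spanned by $e_\sigma$ and two-step paths through smaller constituents. If $\sigma\ne\sigma'$, then $\operatorname{Hom}_{G_u}(\sigma,\sigma')$ vanishes except for the pairs $\{7,21\}$ and $\{8,48\}$. For these it is spanned by $7\to8\to21$, by $8\to7\to48$, or by an adjoint of one of them.

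*The group $G_2$.* We have
$$7\otimes7=1+7+14+27,\quad 7\otimes14=7+27+64,\quad 7\otimes27=7+14+27+64+77.$$
So steps between two given constituents are unique up to scale, $1$ is joined only to $7$, and there is no step $14\to14$.

There is an $\epsilon\in G_2$ with $\epsilon u=-u$. It exchanges $3$ with $\bar3$ and $6$ with $\bar6$, and it anticommutes with every step. A loop $\sigma\to\sigma$ therefore kills the types $1$ and $8$, and acts by opposite scalars on conjugate types.

The step $1\to7$ is nonzero. The steps $7\to7$ and $7\to14$ are nonzero on $3+\bar3$, since $\Lambda^1\wedge\Lambda^1=\Lambda^2$. So is $7\to27$, since no nonzero real element of $\Lambda^3_7$ is divisible by a one-form. The loop at $27$ is nonzero on type $6$, since $6\subset\Lambda^3(u^\perp)$ and this type occurs only in $27$.

Two-step paths commute with $\epsilon$. If $\sigma=\sigma'<27$, the endomorphisms commuting with $G_u$ and $\epsilon$ are spanned by $e_\sigma$ and, when $\sigma\ne1$, the path through the preceding constituent. The remaining paths are $1\to7\to7$, which is zero, and
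$$7\to27\to14,\quad14\to27\to7,\quad7\to27\to27,\quad14\to27\to27.$$
These vanish off $3+\bar3$, so each is a multiple of $\sigma\to7\to\sigma'$. ∎

*End of the proof of Proposition 2-1-1.* Let $M\subset\Omega_1$ be an irreducible submodule, and let $\sigma$ be the least constituent with $e_\sigma M\ne0$. We choose unit vectors $\alpha\in e_\sigma M$ and $\beta\in e_\sigma\Lambda_u$ with two properties:

1. the type of $\beta$ occurs in no constituent smaller than $\sigma$;
2. if there is a loop at $\sigma$, then $\alpha$ and $\beta$ are eigenvectors of it with the same eigenvalue.

For Spin(7), each of $e_8,e_{48},e_{35}$ is a combination of two-step paths through smaller constituents. For $8$ and $48$ this follows from the steps listed above. For $35$ it follows from $dd^*+d^*d=1$. Hence $\sigma$ is $1,7,21$ or $27$, and we take $\beta$ of type $1,7,14$ or $27$ respectively.

For $G_2$ and $\sigma=1$ or $14$, take $\beta$ of type $1$ or $8$. For $\sigma=7$ or $27$, normalize the loop $c$ to be self-adjoint with eigenvalues $\pm1$ on $3,\bar3$, respectively on $6,\bar6$. Then $c^2-e_\sigma$ is a combination of two-step paths through smaller constituents. This is clear for $7$. For $27$, expand $e_\sigma(dd^*+d^*d)e_\sigma$ in paths and evaluate on type $6$. We can therefore choose $\alpha$ with $c\alpha=\pm\alpha$, and $\beta$ with the same sign.

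Now consider a path from $\sigma$ to itself whose largest vertex $\tau$ exceeds $\sigma$. Applying Lemma 2-3-1 at the first visit to $\tau$ reduces the number of visits to $\tau$. By repetition, the path becomes a combination of paths with all vertices at most $\sigma$. Those that visit a smaller vertex kill both $\alpha$ and $\beta$. The others are multiples of $e_\sigma$ or of powers of the loop.

It follows that $\langle w\alpha,\alpha\rangle=\langle w\beta,\beta\rangle$ for every word $w$. Hence $w\alpha\mapsto w\beta$ extends to an isometric embedding of $M$ in $\Lambda_u$. ∎

### §2-4. The cohomology

**Proposition 2-4-1.** *Let $F$ be a parallel subbundle of a sum of form bundles on $X$, and let*
$$\Gamma(F^-)\xrightarrow{D_0}\Gamma(F)\xrightarrow{D_1}\Gamma(F^+)$$
*be a complex, where $F^\pm$ are parallel subbundles of tensor bundles. Assume that on $X'$ each $D_j$ has the form $b\circ d\circ a$ with $a,b$ parallel. Assume also that the symbol sequence is exact at $F$. Then $\square=D_0D_0^*+D_1^*D_1$ is elliptic, and its kernel is the space $\mathbb H(F)$ of harmonic forms in $F$.*

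*Proof.* Ellipticity follows from the symbol hypothesis. Work on $X'$ and extend $\square$ by zero on $F^\perp$. It is then a matrix of expressions of order two. So it commutes with $\Delta$ and kills harmonic forms.

For $u\ne0$, this matrix is injective on the image of the projection onto $F$ in $\Lambda_u^{\oplus N}$. By Proposition 2-1-1 the same is true in $\Omega_\lambda^{\oplus N}$ for every $\lambda>0$. ∎

*Proof of Theorem 1-4.* Suppose that $\mathcal O$ is elliptic in degree $k$, and apply Proposition 2-4-1 to $F=E^k$. The Hodge decomposition for $\square$ gives
$$\ker d_k=\mathbb H(E^k)\oplus\operatorname{im}d_{k-1}.$$
A nonzero harmonic form is not exact, so $p^k$ is injective.

Conversely, suppose that $u\neq0$, $\alpha\in E^k(V)$ and $u\wedge\alpha=0$, but $\alpha\notin u\wedge E^{k-1}(V)$. Take the constant section $\Phi_V$ on a torus $V/L$ with $u(L)\subset2\pi\mathbb Z$. The form $\cos(u(x))\,\alpha$ is exact. Its Fourier coefficient at $u$ shows that it is not in $d\Gamma(E^{k-1})$. ∎

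## §3. Construction of the moduli space

### §3-1. A family of Ricci-flat calibrations

**Lemma 3-1-1.** *In the setting of Proposition 2-4-1, let $\mathcal F$ be a smooth nonlinear first-order operator on small sections of $F$, with linearization $D_1$ at zero. Suppose that $\xi,\xi'$ are sufficiently small in $C^1$, that $\mathcal F(\xi)=\mathcal F(\xi')$, and that $\xi-\xi'\in\operatorname{im}D_1^*$. Then $\xi=\xi'$.*

*Proof.* The difference $\eta$ is killed by $D_0^*$ and is orthogonal to $\ker\square$. Hence $\|\eta\|_{L^2_1}\le C\|D_1\eta\|_{L^2}$. The mean value theorem gives $|D_1\eta|\le\varepsilon(|\eta|+|\nabla\eta|)$ pointwise, where $\varepsilon\to0$ as $\xi,\xi'\to0$ in $C^1$. ∎

**Proposition 3-1-2.** *Let $\Phi$ be a Ricci-flat calibration in any orbit. There is a smooth family of Ricci-flat calibrations $\Phi_s=\Phi+s+O(|s|^2)$, defined for small $s\in\mathbb H(E^1)$.*

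*Proof.* Define $\mathfrak m_i\subset\operatorname{End}V_i$ as follows: $\mathfrak m_0=\operatorname{End}V_0$; $\mathfrak m_i=\mathbb R\,\mathrm{id}$ if $G_i=SO(m)$; and $\mathfrak m_i=\mathfrak g_i^\perp$ otherwise. In the first two cases let $\Theta_i$ be a parallel coframe and the volume form respectively. In every case $a\mapsto a\cdot\Theta_i$ embeds $\mathfrak m_i$ in a sum of form bundles of the $i$th factor.

Let $\mathcal D_i$ be the space of harmonic sections of $\mathfrak m_i$ over that factor. For small $h_i\in\mathcal D_i$, put $a_i(h_i)=h_i$ in the first two cases, and use (D) in the third. For $h\in\mathcal D=\bigoplus\mathcal D_i$ put
$$A(h)=\bigoplus_i\exp a_i(h_i).$$
On each factor, $A(h)$ carries the holonomy reduction to a torsion-free structure with Ricci-flat metric. So $A(h)^*g$ is Ricci-flat on $X'$, and $A(h)^*\Phi$ is parallel for it.

We claim that $h\mapsto A(h)$ commutes with the deck group. By uniqueness of the de Rham decomposition, a deck transformation is a product of an isometry of $T$ and isometries $Y_i\to Y_j$. In case (C), such an isometry pulls $\Theta_j$ back to $\Theta_i$, up to a constant orthogonal transformation of the components. It therefore preserves the conditions (2-0-1). By Lemma 3-1-1 these conditions determine $a(h)$, which proves the claim.

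Given $s\in\mathbb H(E^1)$, let $h$ be the section of $\mathfrak h^\perp$ with $h\cdot\Phi=s$, lifted to $X'$. By (B), all blocks of $h$ are harmonic. An off-diagonal block is a harmonic two-form in $V_i^*\otimes V_j^*$. It vanishes by the Künneth formula, because one of the two factors is simply connected.

The $i$th diagonal block lies in $\mathfrak m_i$. Indeed $\mathfrak h\supset\mathfrak g_i$, and an $SO(V_i)$-invariant form on $V$ is $SL(V_i)$-invariant. By Künneth again, this block is pulled back from its own factor. So $h$ is a deck-invariant element of $\mathcal D$, and $\Phi_s=A(h)^*\Phi$ descends to $X$ together with its metric. ∎

### §3-2. The torsion of a metrical orbit

For a metrical orbit, the equation $\nabla^{g_\Psi}\Psi=0$ supplies the ellipticity that $d\Psi=0$ may lack.

**Lemma 3-2-1.** *Let $\mathcal O$ be metrical and $\Phi$ a Ricci-flat calibration. Let $D_1$ be the linearization at $\Phi$ of $\Psi\mapsto\nabla^{g_\Psi}\Psi$. Then $F=E^1$, $D_0=d_0$ and $D_1$ satisfy the hypotheses of Proposition 2-4-1.*

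*Proof.* A form invariant under the rotations of a plane is invariant under the group $SL(2,\mathbb R)$ of that plane. Since $H$ is compact, $\mathfrak h$ contains no nonzero decomposable two-form. In particular no $G_i$ is $SO(m)$.

Diffeomorphism invariance gives $D_1d_0=0$. For $A=\exp(ta)$, the connection $A^{-1}\nabla A$ preserves $A^*\Phi$ and its metric, and has torsion $t\,d^\nabla a+O(t^2)$. Therefore, up to sign, $D_1(a\cdot\Phi)$ is the one-form
$$x\mapsto\tau_x\cdot\Phi,\qquad\tau=\delta^{-1}(d^\nabla a). \tag{3-2-1}$$

On $X'$ put $\Theta=(\Theta_0,\dots,\Theta_r)$. Suppose that $S\in\Lambda^2V^*\otimes V$ satisfies $S\cdot\Theta=0$. Split its $V_i$-valued part by the degree in $V_i^*$. The part of degree two lies in $\delta(V_i^*\otimes\mathfrak g_i)$ by (C), where $\mathfrak g_0=0$. The part of degree one lies in $\delta(V^*\otimes\mathfrak g_i)$, because $\mathfrak g_i$ is the isotropy algebra of $\Theta_i$. The part of degree zero vanishes. Thus $S\in\delta(V^*\otimes\mathfrak h)$.

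It follows that (3-2-1) is a parallel linear function of $(d^\nabla a)\cdot\Theta=d(a\cdot\Theta)$. Taking $a\in\mathfrak h^\perp$ shows that $D_1$ has the required form.

It remains to check the symbols. Let $|u|=1$ and $u\wedge a\in\delta(V^*\otimes\mathfrak h)$. We must show that $a\in\mathfrak h+u\otimes V$. Modulo $u\otimes V$, write $a=k+b$ with $k$ skew, $b$ symmetric and $bu^\sharp=0$. Then $u\wedge a=\delta\tau$, where
$$\tau_xy=u(x)ky+\langle bx,y\rangle u^\sharp-u(y)bx.$$
Each $\tau_x$ belongs to $\mathfrak h$. Taking $x=u^\sharp$ gives $k\in\mathfrak h$. Then $u^\sharp\wedge bx\in\mathfrak h$ for all $x$, and so $b=0$. ∎

### §3-3. Proof of Theorem 1-3

In the elliptic case put $\mathcal F(\Psi)=d\Psi$. In the metrical case put $\mathcal F(\Psi)=\nabla^{g_\Psi}\Psi$. Let $\mathcal Z$ be the set of sections with $\mathcal F=0$. It is diffeomorphism invariant and contains all Ricci-flat calibrations.

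Fix a Ricci-flat calibration $\Phi$, and let $D_1$ be the linearization of $\mathcal F$ there. In both cases $\square=d_0d_0^*+D_1^*D_1$ is elliptic with kernel $\mathbb H(E^1)$. Let $\pi$ be the pointwise orthogonal projection onto $E^1$. Then $\xi=\pi(\Psi-\Phi)$ is a fibre coordinate on the orbit near $\Phi$.

For a section $\gamma$ of $E^1$, let $v$ be the pointwise shortest vector field with $i_v\Phi=d_0^*\gamma$, and put $f_\gamma(x)=\exp_xv(x)$. Following Kuranishi's method, consider the equation
$$\pi(f_\gamma^*\Psi-\Phi_s)+D_1^*D_1\gamma=0, \tag{3-3-1}$$
with unknowns $\gamma\perp\mathbb H(E^1)$ and $s\in\mathbb H(E^1)$.

For $\gamma\in C^{3,\alpha}$ and $\Psi\in C^4$, the left side is a continuously differentiable map into $C^{1,\alpha}$. Its derivative in $(\gamma,s)$ at $(0,0,\Phi)$ is $(\dot\gamma,\dot s)\mapsto\square\dot\gamma-\dot s$, which is an isomorphism. So for $\Psi$ near $\Phi$ there is a unique small solution $(\gamma(\Psi),s(\Psi))$, and it depends continuously on $\Psi$.

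For smooth $\Psi$, equation (3-3-1) is a second-order system for $\gamma$ with smooth coefficients. Its linearization is close to $\square$ and hence elliptic. Thus $\gamma$ is smooth and $f_\gamma\in\mathrm{Diff}_0(X)$. If $\Psi\in\mathcal Z$, then both $f_\gamma^*\Psi$ and $\Phi_s$ solve $\mathcal F=0$, and their coordinates differ by an element of $\operatorname{im}D_1^*$. Lemma 3-1-1 gives
$$f_{\gamma(\Psi)}^*\Psi=\Phi_{s(\Psi)} \tag{3-3-2}$$
on an open neighbourhood $\mathcal U$ of $\Phi$ in $\mathcal Z$. By uniqueness, $s(\Phi_s)=s$.

Define $\kappa(s)=[\Phi_s]$ on a small ball. The derivative of $P\circ\kappa$ at zero sends a harmonic form to its class. After shrinking the ball, $P\circ\kappa$ is therefore an embedding, and $\kappa$ is injective.

By (3-3-2), the image under $\kappa$ of an open set $O$ is the image of the open set $\{\Psi\in\mathcal U:s(\Psi)\in O\}$. Hence $\kappa$ is a homeomorphism onto an open subset of $\mathcal Z/\mathrm{Diff}_0(X)$, and this subset lies in $\mathfrak R_{\mathcal O}(X)$. The transition map between two such charts is $(P\kappa_2)^{-1}\circ P\kappa_1$, which is smooth. This gives the manifold structure and shows that $P$ is an immersion.

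In case (a), $\mathcal Z/\mathrm{Diff}_0(X)=\mathfrak M_{\mathcal O}(X)$, so $\mathfrak R_{\mathcal O}(X)$ is open. By Theorem 1-4 a closed section of $E^1$ has the form $s+L_v\Phi$ with $s$ harmonic. It is tangent to the curve obtained by pulling back $\Phi_{ts}$ by the time-$t$ flow of $v$.

In case (b), the conditions $\nabla^{g_\Psi}\Psi=0$ and $\operatorname{Ric}(g_\Psi)=0$ are closed. The group $\mathrm{Diff}(X)$ acts properly on metrics [7], and hence on sections of $\mathcal O$. So the quotient by the open and closed subgroup $\mathrm{Diff}_0(X)$ is Hausdorff, and the discrete group $\mathrm{Diff}(X)/\mathrm{Diff}_0(X)$ acts properly on it. This action is smooth on $\mathfrak R_{\mathcal O}(X)$, because $P$ is an equivariant immersion. The quotient is therefore an orbifold. ∎

**Remark.** "Ricci-flat" cannot be replaced by "parallel". Let $\Omega$ be the quaternionic four-form on $\mathbb{HP}^2$ and $v$ a Killing field. On $\mathbb{HP}^2\times\mathbb R/\mathbb Z$, the pairs
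$$(dt,\ \Omega+dt\wedge i_v\Omega)$$
lie in one metrical orbit. They are parallel, being locally isomorphic to the pair with $v=0$. They have equal periods, since $b_3(\mathbb{HP}^2)=0$. The return map of the kernel of the four-form is $\exp(-v)$, so for small $v\ne0$ they are not equivalent to the product structure.

## §4. Calibrations on nilmanifolds

### §4-1. Orbits with prescribed structure equations

Let $V=U\oplus Z$. Call a graded $\Lambda U^*$-module *exact* if multiplication by each nonzero $u\in U^*$ has zero cohomology.

**Lemma 4-1-1.** *Let $K\subset\Lambda U^*\otimes Z$ be an exact graded submodule with $K^0=K^1=0$. There is a tuple $\Phi_V$ with trivial isotropy group whose orbit is elliptic in all degrees. Its closed sections correspond to the coframes $\theta:TX\to V$ such that $d\theta=\theta^*S$ for a function $S:X\to K^2$.*

*Proof.* Put
$$K^\circ=\{\psi\in\Lambda U^*\wedge Z^*: S\cdot\psi=0\text{ for all }S\in K\}.$$
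The top-degree part of $S\cdot\psi\in\Lambda U^*$ is a perfect pairing between $\Lambda U^*\otimes Z$ and $\Lambda U^*\wedge Z^*$. Since $K$ is a submodule, $K^\circ$ is its annihilator for this pairing. Hence $K$ is the annihilator of $K^\circ$.

Let $\Phi_V$ consist of a basis of $U^*$ and a homogeneous basis of $K^\circ$. Then
$$\{S\in\Lambda V^*\otimes V:S\cdot\Phi_V=0\}=\Lambda Z^*\otimes K. \tag{4-1-1}$$
This $\Lambda V^*$-module is exact by the Künneth formula. So is $\Lambda V^*\otimes V$, and hence so is the quotient $\bigoplus E^k(V)$.

A linear map fixing $U^*$ pointwise has the form $1+S$ with $S\in V^*\otimes Z$. It sends $\psi\in K^\circ$ to $\psi+S\cdot\psi$. Since (4-1-1) vanishes in degree one, the isotropy group is trivial.

Sections of the orbit are thus the tuples $\theta^*\Phi_V$, for unique coframes $\theta$. If $d\theta=\theta^*S$, then $d(\theta^*\Phi_V)=\theta^*(S\cdot\Phi_V)$. The last assertion follows from (4-1-1). ∎

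### §4-2. A module attached to an algebraic set

After introducing monomials as new variables, we may assume that $Y\subset\mathbb R^l$ is defined by equations of degree at most two. Put $m=2l+4$, and let $e,e',f_1,\dots,f_l,f_1',\dots,f_l'$ be the standard basis of $\mathbb R^{m-2}\subset\mathbb R^m$.

A decomposable bivector in $\Lambda^2\mathbb R^{m-2}$ whose $e\wedge e'$ coefficient $r$ is nonzero has a unique expression
$$r\Big(e+\sum(x_if_i+x_i'f_i')\Big)\wedge\Big(e'+\sum(y_if_i+y_i'f_i')\Big).$$
The conditions $x_i'=y_i=0$ and $x_i=y_i'$ are linear in its coefficients. Once they hold, the coefficients include $r$, $rx_i$ and $rx_ix_j$, so the equations of $Y$ are linear too. We obtain a subspace $\mathcal T\subset\Lambda^2\mathbb R^{m-2}$ whose decomposable elements with $r\ne0$ are exactly
$$t(r,x)=r\Big(e+\sum x_if_i\Big)\wedge\Big(e'+\sum x_if_i'\Big),\qquad r\in\mathbb R^*,\ x\in Y. \tag{4-2-1}$$

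Let $U=\mathbb C^m$, with dual basis $z^1,\dots,z^m$, and let $Z=\Lambda^2_{\mathbb C}(\Lambda^2_{\mathbb C}U)$. Write $\barwedge$ for the outer exterior product. For $t\in\Lambda^2\mathbb R^m$ define
$$c_t\in\Lambda^{2,0}\otimes_{\mathbb C}Z,\qquad c_t(x,y)=t\barwedge(x\wedge y).$$

**Lemma 4-2-1.** *There is an exact graded submodule $K\subset\Lambda_{\mathbb R}U^*\otimes_{\mathbb R}Z$ with $K^0=K^1=0$ and $K^2=\{c_t:t\in\mathcal T\}$.*

*Proof.* Choose a basis $t_j$ of $\mathcal T$. Let $K'$ consist of the sums $\sum\alpha_j\wedge c_{t_j}$ with arbitrary complex forms $\alpha_j$. For real $u\ne0$, choose a $(0,1)$-vector $v$ with $u(v)=1$. Contraction with $v$ preserves $K'$ and is a contracting homotopy for $u\wedge$. So $K'$ is exact. We now cut its degree-two part down to real coefficients.

Split $U$ into $m/2$ coordinate planes $\mathbb C^2$. Let $\mathcal I\subset\Lambda_{\mathbb R}U^*$ be the ideal generated by their self-dual two-forms. The quotient $C=\Lambda_{\mathbb R}U^*/\mathcal I$ is a tensor product of copies of $\Lambda^0\oplus\Lambda^1\oplus\Lambda^2_-$. Each copy is exact over $\Lambda(\mathbb R^4)^*$, so $C$ is exact. Note that $z^{2i-1}\wedge z^{2i}\in\mathcal I\otimes\mathbb C$.

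We claim that $\sum\alpha_j\wedge c_{t_j}=0$ implies $\alpha_j\in\mathcal I\otimes\mathbb C$ for all $j$. Expanding in antiholomorphic monomials, we may assume that the $\alpha_j$ have type $(p,0)$.

For $\beta,\gamma\in\Lambda^{2,0}$, the component of $c_t$ along $\beta\barwedge\gamma$ is $\beta(t)\gamma-\gamma(t)\beta$. Choose $\beta$ dual to $t_j$, and $\gamma=z^a\wedge z^i$ with $a\in\{m-1,m\}$. As $\gamma$ vanishes on $\mathcal T$, we get $\alpha_j\wedge z^a\wedge z^i=0$ for all $i$. If $p\le m-2$, it follows that $\alpha_j$ is divisible by $z^{m-1}\wedge z^m$. If $p\ge m-1$, every monomial contains some $z^{2i-1}\wedge z^{2i}$. This proves the claim. In particular the $c_{t_j}$ are independent over $\mathbb C$.

The claim gives a well-defined surjection of real modules
$$K'\to C\otimes\mathcal T,\qquad\sum\alpha_j\wedge c_{t_j}\mapsto\sum[\operatorname{Im}\alpha_j]\otimes t_j,$$
which lowers degrees by two. Its source and target are exact, so its kernel $K$ is exact. The kernel has the required components in degrees at most two. ∎

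### §4-3. Proof of Theorem 1-5

**(a)** Take the orbit given by Lemmas 4-1-1 and 4-2-1. A closed section is a coframe $\theta=(\theta^U,\theta^Z)$ with
$$d\theta^U=0,\qquad d\theta^Z=\sum\varphi_j\,\theta^*c_{t_j}$$
for real functions $\varphi_j$. Differentiation gives $\sum d\varphi_j\wedge\theta^*c_{t_j}=0$. The part of type $(2,1)$, for the almost complex structure defined by $\theta$, shows that $(d\varphi_j)^{0,1}=0$. Being real, the $\varphi_j$ are constant.

So $\theta$ satisfies the Maurer–Cartan equation of the two-step nilpotent Lie algebra $\mathfrak n_t=(V,-c_t)$ for one $t\in\mathcal T$. Let $N_t$ be the corresponding simply connected group, identified with $V$ by the exponential map.

Put $\mathfrak n=\mathfrak n_{e\wedge e'}$, with group $N$. We use Malcev's theorems [14, Chapter II]. A simply connected nilpotent group with rational structure constants has a cocompact lattice. An isomorphism between lattices in two simply connected nilpotent groups extends uniquely to the groups. Choose a lattice $\Gamma\subset N$, and let $X=\Gamma\backslash N$, with Maurer–Cartan coframe $\theta_0$.

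Let $\mathcal L\subset GL(V)$ be the set of real linear maps that are isomorphisms $\mathfrak n\to\mathfrak n_t$ for some $t\in\mathcal T$. Right translations of $X$ change $\theta_0$ by inner automorphisms. We therefore have a continuous map
$$\mathcal L/\operatorname{Inn}(\mathfrak n)\to\mathfrak M_{\mathcal O}(X),\qquad [L]\mapsto[L\theta_0]. \tag{4-3-1}$$
We show that it is an open embedding.

Let $\theta$ be a closed section with parameter $t$. The vector fields dual to $\theta$ are complete, since $X$ is compact. Hence the developing map $D:N\to N_t$, normalized by $D(1)=1$, is a diffeomorphism. It satisfies $D(\gamma x)=h(\gamma)D(x)$, where $h$ maps $\Gamma$ isomorphically onto a lattice. Extend $h$ to an isomorphism $N\to N_t$, with differential $L(\theta)\in\mathcal L$. Then $h^{-1}D$ descends to a diffeomorphism $f_\theta$ of $X$, and
$$\theta=f_\theta^*\big(L(\theta)\theta_0\big).$$

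Both $L(\theta)$ and $f_\theta$ depend continuously on $\theta$. Indeed $D$ is obtained by solving ordinary differential equations, and $L(\theta)$ is determined by finitely many values $h(\gamma)$. Pulling $\theta$ back by an element of $\mathrm{Diff}_0(X)$ only conjugates $h$. So $[\theta]\mapsto[L(\theta)]$ is a continuous left inverse of (4-3-1). For $\theta=L\theta_0$ we have $f_\theta=\mathrm{id}$, and therefore $f_\theta\in\mathrm{Diff}_0(X)$ for all nearby $\theta$. Thus the image of (4-3-1) is open.

It remains to describe $\mathcal L$. For $t\ne0$ the centre of $\mathfrak n_t$ is $Z$. Two complex-independent vectors $x,y\in U$ commute exactly when $x\wedge y\in\mathbb Ct$. Hence $t$ is decomposable exactly when some noncentral element has a centralizer of real codimension less than $2(m-1)$. This property is invariant under real isomorphisms, so $\mathfrak n_t\cong\mathfrak n$ forces $t$ to be nonzero and decomposable. For real $t$, decomposability over $\mathbb R$ and over $\mathbb C$ are both equivalent to $t\wedge t=0$.

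Conversely, consider the linear map of $U$ that sends
$$e\mapsto r\Big(e+\sum x_if_i\Big),\qquad e'\mapsto e'+\sum x_if_i',$$
and fixes the other basis vectors. It induces an isomorphism $\mathfrak n\to\mathfrak n_{t(r,x)}$ that depends continuously on $(r,x)$. By (4-2-1), the open subset $r\ne0$ of $\mathcal L/\operatorname{Inn}(\mathfrak n)$ is thus homeomorphic to
$$Y\times\mathbb R^*\times\big(\operatorname{Aut}(\mathfrak n)/\operatorname{Inn}(\mathfrak n)\big).$$
The last factor is a Lie group, so this contains an open subset $Y\times\mathbb R^d$.

**(b)** On $V=\mathbb C^4$, with dual basis $z^1,z^2,z^3,w$, take
$$\Phi_V=(z^1,\ z^2,\ z^3,\ z^1\wedge z^2\wedge w,\ z^1\wedge z^3\wedge w,\ z^2\wedge z^3\wedge w).$$
An element of the isotropy group fixes the $z^i$ and sends $w$ to $w+\eta$, where $z^i\wedge z^j\wedge\eta=0$ for all $i,j$. Hence $\eta=0$. The space $E^0(V)$ is a complex space of tuples of $(p,0)$-forms. So contraction with $(0,1)$-vectors preserves $\bigoplus E^k(V)$, and the orbit is elliptic in all degrees.

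Let $X$ be the product of the Iwasawa manifold and an elliptic curve, with its invariant coframe satisfying $dz^i=0$ and $dw=z^1\wedge z^2$. This coframe gives a closed section. Replacing $w$ by $w+\tau z^3$, for $\tau\in\mathbb C$, changes a single component, by the exact form
$$\tau\,z^1\wedge z^2\wedge z^3=\tau\,d(w\wedge z^3).$$
So $P$ is constant on this family.

For $\tau\ne0$ the corresponding automorphism of the Lie algebra moves a central element, and is therefore not inner. The invariant $[L(\theta)]$ constructed in (a) shows that different values of $\tau$ give different points of $\mathfrak M_{\mathcal O}(X)$. ∎

**Remark.** The idea of realizing prescribed singularities by two-step nilpotent geometry has a precedent in the study of Kuranishi spaces of parallelizable nilmanifolds [8]. Taking $Y=\{xy=0\}$ in (a) gives a metrical elliptic orbit whose moduli space is not even a topological manifold.
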